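\documentclass{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Cat}{\mathsf{Cat}}
\newcommand{\CMC}{\mathsf{CMC}}
\newcommand{\Ch}{\mathsf{Ch}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\maps}{\colon}
\newcommand{\define}[1]{{\bf \boldmath{#1}}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{Thomason's Theorem with Restricted Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Thomason proved that every connective spectrum is the $K$-theory of a symmetric
monoidal category. We determine what remains of this theorem when the symmetry is
restricted. One might expect strictly commutative monoidal categories to model all
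connective chain complexes. In fact they model only those with homology in degrees
$0$ and $1$, and strictly commutative monoidal $n$-categories model exactly those
with homology in degrees $0,\dots,n$. Much less than strict commutativity is needed
for such a collapse: if a symmetric monoidal category has any $K$-theory above
degree $1$, then every finite group acts faithfully on one of its objects. For each
class of groups closed under subgroups, we determine exactly which spectra come from
symmetric monoidal categories with automorphism groups in that class. Petri nets
give examples whose classifying spaces contain arbitrary finite complexes as
components, but whose $K$-theory can be read off from a single matrix.
\end{abstract}

\maketitle

\section{Introduction}

Symmetric monoidal categories are a basic source of spectra \cite{Segal74}, and
Thomason showed that they yield every connective spectrum \cite{Mandell,Thomason}.
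His theorem fits a general pattern: categories model spaces, and categories with
algebraic structure model spaces with the same structure. Fiedorowicz, Stelzer and
Vogt proved this for the algebras of any operad in $\Cat$ on which the symmetric
groups act freely \cite{FSV}.

The most familiar operad not covered by their theorem is the one for commutative
monoids. A commutative monoid in $\Cat$ is called a `commutative monoidal category'.
These occur in concurrency theory as the categories of processes of Petri nets
\cite{BM,MM}. After group completion, commutative monoids in simplicial sets model
all connective chain complexes of abelian groups. So, is there a strictly
commutative version of Thomason's theorem, saying that commutative monoidal
categories also model all of these? More generally, how much symmetry does his
theorem need? Here we answer both questions. We know of no earlier answer, and of no
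published conjecture about what it should be.

The mechanism can be seen in a small example. Take two morphisms in a commutative
monoidal category:
\[  a \xrightarrow{\;f\;} b \xrightarrow{\;g\;} c . \]
Think of them as ways to move a token, and put one token at $a$ and a spare one at
$b$. We can move the first token all the way to $c$, leaving the spare alone. Or we
can move the first token to $b$ while the spare moves to $c$. Since the tokens
cannot be told apart, these processes are equal:
\[  (g \circ f) \otimes 1_b = (g \otimes 1_b) \circ (f \otimes 1_b)
   = (1_b \otimes g) \circ (f \otimes 1_b) = f \otimes g . \]
Group completion allows us to cancel the spare token. Composition is then determined
by the tensor product, and the higher simplices of the nerve carry no new
information.

Something similar happens even when swapping two tokens is a nontrivial process. It
is enough that swapping one pair has the same effect as swapping another, since we
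can then hand any unwanted swap over to two more spare tokens. In Thm.\
\ref{thm:vanishing} we use this to prove that the $K$-groups of such a category
vanish above degree $1$. Because large symmetric groups have so few normal
subgroups, the result applies very widely.

In Thm.\ \ref{thm:realization} we deduce a complete classification. Fix a class of
groups closed under subgroups, and consider the symmetric monoidal categories whose
automorphism groups all lie in this class. Then:
\begin{itemize}
\item if the class contains every finite group, we obtain every connective spectrum;
\item otherwise we obtain exactly the spectra with homotopy only in degrees $0$ and
$1$ for which every finite subgroup of $\eta \cdot \pi_0 \subseteq \pi_1$ lies in
the class.
\end{itemize}
Here $\eta$ is the stable Hopf map. For example, solvable automorphism groups give
exactly the stable $1$-types, while trivial automorphism groups give exactly the
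spectra $HA \vee \Sigma HB$. We impose no condition on the noninvertible morphisms.

In Thm.\ \ref{thm:strict} we return to the strictly commutative case and prove the
correct form of Thomason's theorem there, as an equivalence of homotopy categories,
for strict $n$-categories as well as categories. Section \ref{sec:petri} treats
Petri nets. The standard facts about classifying spaces that we use are stated in
Appendix \ref{appendix}.

\section{From Monoidal Categories to Spectra}
\label{sec:spectra}

In this section we fix notation and recall what we need about $K$-theory. All the
categories whose classifying spaces we take are small. Any braided or symmetric
monoidal category is equivalent to one whose associator and unitors are identities,
and this replacement changes neither its $K$-theory nor its automorphism groups. We
therefore always assume the associator and unitors are identities. We write $xy$ for
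the tensor product of objects and $\beta_{x,y} \maps xy \to yx$ for the braiding or
symmetry. The classifying space $|C|$ of a monoidal category $C$ is then a
topological monoid.

\begin{defn}
The \define{$K$-groups} of a monoidal category $C$ are the homotopy groups of the
group completion of $|C|$:
\[  K_n(C) = \pi_n(\Omega B|C|) . \]
\end{defn}

When $C$ is symmetric, these are the homotopy groups of a connective spectrum $K(C)$
\cite{Segal74}.

\begin{thm}[Thomason \cite{Thomason}]
\label{thm:thomason}
Every connective spectrum is equivalent to $K(C)$ for some symmetric monoidal
category $C$.
\end{thm}

Each object $x$ has a class $[x] \in K_0(C)$, and every element of $K_0(C)$ is a
difference of two such classes. Each automorphism $f$ has a class $[f] \in K_1(C)$,
and both composition and tensoring of automorphisms become addition in $K_1(C)$.
When $C$ is symmetric, multiplication by $\eta$ is given by
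\begin{equation}
\label{eq:eta}
  \eta \cdot [x] = [\beta_{x,x}] .
\end{equation}

\begin{defn}
A \define{stable $1$-type} is a spectrum $E$ with $\pi_n E = 0$ for $n \ne 0,1$.
\end{defn}

A stable $1$-type is determined up to equivalence by the homomorphism
$\eta \maps \pi_0 E \to \pi_1 E$, which obeys $2\eta = 0$. For this fact and the
description of $\eta$ in terms of the symmetry, see \cite{JO}.

\section{Collective Categories}
\label{sec:collective}

We now make precise the idea that it does not matter which pair of tokens is
swapped. We only need this to hold after adding spare tokens.

\begin{defn}
Parallel morphisms $f,g$ in a braided monoidal category are \define{stably equal},
written $f \approx g$, if $f \otimes 1_z = g \otimes 1_z$ for some object $z$. We
call $z$ a \define{witness}.
\end{defn}

If $z$ is a witness, so is any object isomorphic to one of the form $zw$. Thanks to
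the braiding, any finite list of stable equalities thus has a common witness. It
follows that $\approx$ is an equivalence relation compatible with composition,
tensor products and inverses. Also, $f \otimes 1_x \approx g \otimes 1_x$ implies
$f \approx g$.

\begin{defn}
A braided monoidal category is \define{collective} if for every object $x$ we have
\[  \beta_{x,x} \otimes 1_x \approx 1_x \otimes \beta_{x,x} . \]
\end{defn}

The name refers to the `collective token' reading of Petri nets \cite{GP}. In the
symmetric case the condition says that a cyclic permutation of $xxx$ is stably the
identity, so it is a stable form of a condition of Voevodsky \cite{Voevodsky}.
Applying it twice, we obtain the form we shall use:
\begin{equation}
\label{eq:swap}
  \beta_{x,x} \otimes 1_{xx} \approx 1_{xx} \otimes \beta_{x,x} .
\end{equation}

Commutative monoidal categories are collective, since their symmetries are
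identities. There are many other examples.

\begin{lem}
\label{lem:unfaithful}
Let $C$ be a symmetric monoidal category. Suppose that for each object $x$ there is
some $m$ such that the action of the symmetric group $S_m$ on $x^{\otimes m}$ is not
faithful. Then $C$ is collective.
\end{lem}

\begin{proof}
A permutation acting trivially on $x^{\otimes m}$ also acts trivially on
$x^{\otimes (m+1)}$, so we may assume $m \ge 5$. The kernel of the action is a
nontrivial normal subgroup of $S_m$, so it contains every even permutation. Thus
$(1\,2)$ and $(2\,3)$ act in the same way. This is the required stable equality,
with witness $x^{\otimes(m-3)}$.
\end{proof}

The next lemma says that, stably, a collective category behaves like a commutative
monoid: any two morphisms with the same source have a common multiple, and a factor
can be moved from one side of an equation to the other.

\begin{lem}
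\label{lem:ore}
Let $C$ be a collective braided monoidal category.
\begin{enumerate}
\item[(a)] Given $f \maps a \to b$ and $g \maps a \to c$, there are objects $z,d$
and morphisms $u \maps bz \to d$ and $v \maps cz \to d$ with
\[  u \circ (f \otimes 1_z) \approx v \circ (g \otimes 1_z) . \]
\item[(b)] Given $f \maps a \to b$ and $g,h \maps b \to c$ with
$g \circ f = h \circ f$, there are objects $z,d$ and a morphism $t \maps cz \to d$
with
\[  t \circ (g \otimes 1_z) \approx t \circ (h \otimes 1_z) . \]
\end{enumerate}
\end{lem}

\begin{proof}
For (a), take $z = aaa$ and $d = bcaa$, and set
\[  u = 1_b \otimes g \otimes 1_{aa}, \qquad
    v = \big(\beta_{c,b} \circ (1_c \otimes f)\big) \otimes \beta_{a,a}^{-1} . \]
Then $u \circ (f \otimes 1_z) = f \otimes g \otimes 1_{aa}$. By naturality of the
braiding,
\[  v \circ (g \otimes 1_z)
   = \big(\beta_{c,b} \circ (g \otimes f)\big) \otimes \beta_{a,a}^{-1}
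   = (f \otimes g \otimes 1_{aa}) \circ (\beta_{a,a} \otimes \beta_{a,a}^{-1}) , \]
and $\beta_{a,a} \otimes \beta_{a,a}^{-1}$ is stably equal to the identity by
\eqref{eq:swap}.

For (b), we use naturality and then \eqref{eq:swap}:
\begin{align*}
 \big(\beta_{b,c} \circ (f \otimes g)\big) \otimes 1_{bb}
 &= (g \otimes 1_{bbb}) \circ (\beta_{b,b} \otimes 1_{bb}) \circ (f \otimes 1_{bbb}) \\
 &\approx (g \otimes 1_{bbb}) \circ (1_{bb} \otimes \beta_{b,b}) \circ (f \otimes 1_{bbb}) \\
 &= (g \circ f) \otimes 1_b \otimes \beta_{b,b} .
\end{align*}
The last expression is unchanged when we replace $g$ by $h$. Hence
$\beta_{b,c} \circ (f \otimes g) \approx \beta_{b,c} \circ (f \otimes h)$.
Precomposing with $\beta_{a,b}^{-1}$ and using naturality again, we get
$g \otimes f \approx h \otimes f$. Since
$g \otimes f = (1_c \otimes f) \circ (g \otimes 1_a)$, and likewise for $h$, we can
take $z = a$ and $t = 1_c \otimes f$.
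\end{proof}

We also need to know that loops in the classifying space stably commute.

\begin{lem}
\label{lem:commute}
Let $C$ be a collective braided monoidal category. For each object $a$ there is an
object $z$ such that the homomorphism $\pi_1(|C|,a) \to \pi_1(|C|,az)$ induced by
$- \otimes z$ has abelian image.
\end{lem}

\begin{proof}
Let $w$ be a witness for \eqref{eq:swap} with $x = a$, and let $z = aaw$. The tensor
product gives a homomorphism
\[  \pi_1(|C|,a) \times \pi_1(|C|,a) \times \pi_1(|C|,aa) \to \pi_1(|C|,aaaaw) . \]
For $\gamma \in \pi_1(|C|,a)$, write $\gamma_1$ and $\gamma_2$ for its images from
the first and second factors. Write $s$ for the image of the loop $\beta_{a,a}$ from
the third factor. Images from different factors commute.

The braiding is a natural transformation, so it gives a homotopy, which shows that
$\gamma_2$ is the conjugate of $\gamma_1$ by the loop $\beta_{a,a} \otimes 1_{aaw}$.
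By our choice of $w$ this loop equals $s$, which commutes with $\gamma_1$. Thus
$\gamma_2 = \gamma_1$. So, for any $\delta \in \pi_1(|C|,a)$, the element $\delta_1$
commutes with $\gamma_2 = \gamma_1$.
\end{proof}

\section{The Vanishing Theorem}
\label{sec:vanishing}

The lemmas of Section \ref{sec:collective} hold only after adding spare tokens. To
exploit them, we pass to a category with an unlimited supply.

\begin{thm}
\label{thm:vanishing}
If $C$ is a collective braided monoidal category, then $K_n(C) = 0$ for all
$n \ge 2$.
\end{thm}

\begin{proof}
First we reduce to the case where $C$ has countably many objects. For each object
$x$, choose a witness $z(x)$ for
$\beta_{x,x} \otimes 1_x \approx 1_x \otimes \beta_{x,x}$. Consider the full
subcategories $C' \subseteq C$ whose objects form a countable submonoid closed under
$x \mapsto z(x)$. Each is collective, and $C$ is their directed union. Thus $B|C|$
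is the directed union of the subcomplexes $B|C'|$, and $K_n(C)$ is the colimit of
the groups $K_n(C')$.

So, suppose $y_1, y_2, \dots$ is a list in which every object of $C$ appears
infinitely often. Let $T$ be the colimit in $\Cat$ of the sequence
\[  C \xrightarrow{\,- \otimes y_1\,} C \xrightarrow{\,- \otimes y_2\,} C
      \xrightarrow{\,- \otimes y_3\,} \cdots \]
whose stages we number $0,1,2,\dots$. We do not need a monoidal structure on $T$.
Any finite diagram in $T$, along with any finite set of equations it obeys, comes
from some stage $i$. Moreover, for any object $z$ there is some $j > i$ such that
$y = y_{i+1} \cdots y_j$ admits an isomorphism $\theta \maps y \to zw$ for some $w$.
In particular, stably equal morphisms at any stage become equal in $T$.

Next we check that $T$ obeys conditions (F1) and (F2) of Lemma \ref{lem:fractions}.
With $i,z,j$ and $\theta$ as above, any morphism $u \maps bz \to d$ gives a morphism
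\[  \hat u = (u \otimes 1_w) \circ (1_b \otimes \theta) \maps by \to dw \]
at stage $j$. Its source is the image of the object $b$ at stage $i$. For
$f \maps a \to b$ at stage $i$ we have
\[  \hat u \circ (f \otimes 1_y)
   = \Big(\big(u \circ (f \otimes 1_z)\big) \otimes 1_w\Big) \circ (1_a \otimes \theta) . \]
Thus the morphisms $\hat u$ and $\hat v$ obtained from Lemma \ref{lem:ore}(a)
establish (F1), and the morphism $\hat t$ obtained from Lemma \ref{lem:ore}(b)
establishes (F2). By Lemma \ref{lem:fractions}, each component of $|T|$ is a
$K(\pi,1)$.

Nerves and homotopy groups commute with sequential colimits. Since $- \otimes y$ is
naturally isomorphic to $(- \otimes z) \otimes w$, Lemma \ref{lem:commute} shows
that each of these groups $\pi$ is abelian. Hence each component of $|T|$ is a
simple space.

Finally we compare $|T|$ with the group completion. Let $M = |C|$, and let
$M_\infty$ be the mapping telescope of right multiplication by $y_1, y_2, \dots$ on
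$M$. The natural map $M_\infty \to |T|$ is a weak equivalence. Every component of
$M$ contains infinitely many terms of our list, so
\[  H_*(M_\infty) \cong H_*(M)[(\pi_0 M)^{-1}] . \]
The map $M \to \Omega BM$ preserves multiplication up to homotopy, so it induces a
map from $M_\infty$ to the corresponding telescope for $\Omega BM$. That telescope
is equivalent to $\Omega BM$, since all the maps used to build it are equivalences.
The braiding makes $M$ homotopy commutative, so by Thm.\ \ref{thm:completion} the
resulting map
\[  M_\infty \to \Omega BM \]
is an isomorphism on integral homology. It is thus a bijection on components. The
components on both sides are simple, so by Thm.\ \ref{thm:whitehead} this map is a
weak equivalence. Therefore $\pi_n(\Omega BM) = 0$ for $n \ge 2$.
\end{proof}

Combining this with Lemma \ref{lem:unfaithful} gives the following.

\begin{cor}
\label{cor:faithful}
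If $C$ is a symmetric monoidal category with $K_n(C) \ne 0$ for some $n \ge 2$, then
$C$ has an object $x$ such that $S_m$ acts faithfully on $x^{\otimes m}$ for every
$m$.
\end{cor}

Several ingredients of this proof are known, and we should say which. Voevodsky
\cite{Voevodsky} and Robalo \cite{Robalo} use triviality of the cyclic permutation
to invert an object by means of a telescope. The relation between telescopes and
group completion goes back to McDuff and Segal \cite{MS} and was sharpened by
Randal-Williams \cite{RW}. It is known that the two agree when cyclic permutations
are stably null-homotopic; see \cite{AS} for a recent account. Lemma
\ref{lem:commute} and the last paragraph of our proof are a case of that result.

When $C$ is a groupoid the telescope is plainly a $1$-type, so Thm.\
\ref{thm:vanishing} follows at once from this earlier work. For other categories
that work puts no bound on the homotopy groups of the telescope. For instance, if
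$|C|$ is connected then it already agrees with both its telescope and its group
completion. What is new is Lemma \ref{lem:ore}. When the cyclic permutation is
stably trivial \emph{as a morphism}, and not just as a loop, the noninvertible
morphisms acquire a calculus of fractions and cannot contribute any higher homotopy.

\section{The Realization Theorem}
\label{sec:realization}

We can now determine which spectra arise when the automorphism groups are
restricted. Throughout this section, $\G$ is a nonempty class of groups closed under
isomorphisms and subgroups.

\begin{defn}
A connective spectrum $E$ is \define{$\G$-realizable} if $E \simeq K(C)$ for some
symmetric monoidal category $C$ with $\Aut(x) \in \G$ for every object $x$.
\end{defn}

\begin{thm}
\label{thm:realization}
If $\G$ contains every finite group, then every connective spectrum is
$\G$-realizable. Otherwise, a connective spectrum $E$ is $\G$-realizable if and only
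if:
\begin{itemize}
\item $E$ is a stable $1$-type, and
\item every finite subgroup of $\eta \cdot \pi_0 E \subseteq \pi_1 E$ lies in $\G$.
\end{itemize}
\end{thm}

\begin{proof}
We begin with necessity. Suppose $\G$ omits some finite group, so that it omits some
$S_m$. Let $C$ be a symmetric monoidal category with all automorphism groups in
$\G$. Then $S_m$ acts faithfully on no object, so $K(C)$ is a stable $1$-type by
Cor.\ \ref{cor:faithful}.

Since $2\eta = 0$ we have $\eta \cdot ([x] - [y]) = \eta \cdot [xy]$. Thus any finite
subgroup $V \subseteq \eta \cdot K_0(C)$ is a vector space over $\Z/2$ with a basis
of the form $\eta \cdot [x_1], \dots, \eta \cdot [x_r]$. The symmetries
$\beta_{x_i,x_i}$ give commuting automorphisms of $x_1 x_1 \cdots x_r x_r$, each
squaring to the identity, so we have homomorphisms
\[  (\Z/2)^r \to \Aut(x_1 x_1 \cdots x_r x_r) \to K_1(C) . \]
By \eqref{eq:eta} their composite is an isomorphism onto $V$. The first map is
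therefore injective, and $V \in \G$.

For the constructions we need a way to make unwanted isomorphisms noninvertible
without changing the $K$-theory. We use a monoidal variant of Segal's device of
unravelling a category over the natural numbers \cite{Segal68}.

\begin{lem}
\label{lem:unravel}
Let $F \maps D \to C$ be a strict symmetric monoidal functor that is surjective on
objects. Then there is a symmetric monoidal category $C_F$ with
$K(C_F) \simeq K(C)$, each of whose automorphism groups is an automorphism group of
$D$.
\end{lem}

\begin{proof}
An object of $C_F$ is a pair $(x,n)$, where $x$ is an object of $D$ and $n \in \N$
is called the level. The morphisms are given by
\[ C_F\big((x,n),(y,m)\big) =
   \begin{cases}
     D(x,y)   & \text{if } n = m, \\
     C(Fx,Fy) & \text{if } n < m, \\
     \emptyset & \text{if } n > m.
   \end{cases} \]
We set $(x,n) \otimes (y,m) = (xy,n+m)$. To compose or tensor two morphisms, we work
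in $D$ if both preserve the level. Otherwise we apply $F$ to any that preserves the
level and work in $C$. The symmetry is that of $D$. Define $U \maps C_F \to C$ by
$U(x,n) = Fx$, letting $U$ act as $F$ on level-preserving morphisms and as the
identity on the rest. Then $U$ preserves all the operations.

Each axiom of a symmetric monoidal category is an equation between parallel
morphisms. If these preserve the level, so do all their constituents, and the
equation holds because it holds in $D$. If they raise the level, it holds because it
holds in $C$ and $U$ is injective on the hom-set in question. Thus $C_F$ is a
symmetric monoidal category and $U$ is a strict symmetric monoidal functor. Clearly
$\Aut(x,n) = \Aut(x)$.

It remains to show that $|U|$ is a homotopy equivalence. Given an object $c = Fx$ of
$C$, an object of the comma category $c \downarrow U$ is a triple $(y,m,\phi)$ with
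$\phi \maps c \to Fy$. Let $\Sigma$ be the endofunctor of $c \downarrow U$ that adds
$1$ to every level. The level-raising morphisms $1_{Fy}$ give a natural
transformation from the identity to $\Sigma$. The level-raising morphisms $\phi$
give a natural transformation from the constant functor at $(x,0,1_c)$ to $\Sigma$.
In both cases naturality can be checked in $C$, where it is immediate. So
$c \downarrow U$ is contractible, and Thm.\ \ref{thm:A} applies.
\end{proof}

Suppose $\G$ contains every finite group. Given $E$, use Thm.\ \ref{thm:thomason} to
choose $C$ with $K(C) \simeq E$. Let $D$ be the free symmetric monoidal category on
the set of objects of $C$: its objects are finite lists of objects of $C$, and its
morphisms are permutations carrying one list to another. Let $F \maps D \to C$ send
each list to its tensor product. The automorphism groups of $D$ are finite, so Lemma
\ref{lem:unravel} shows that $E$ is $\G$-realizable.

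Finally, suppose $E$ obeys the two conditions in the theorem. Let $A = \pi_0 E$ and
$B = \pi_1 E$, and let $q \maps A/2A \to B$ be multiplication by $\eta$. Choose a
basis $(e_i)$ of $A/2A$, and write $x_i \in \Z/2$ for the coordinates of the class
of $x \in A$. Define
\[  c(x,y) = \sum_i x_i y_i \, q(e_i) . \]
This is biadditive, with $c(x,y) + c(y,x) = 0$ and $c(x,x) = \eta \cdot x$. Let $C$
be the groupoid with $A$ as its set of objects, in which every morphism is an
automorphism and every automorphism group is $B$. It is symmetric monoidal, with
addition as tensor product and $\beta_{x,y} = c(x,y)$. The monoid $|C|$ is already
group complete, so $K(C)$ is a stable $1$-type with homotopy groups $A$ and $B$. By
\eqref{eq:eta} it has the same action of $\eta$ as $E$, so $K(C) \simeq E$.

Let $D$ be the groupoid whose objects are pairs $(x,V)$, where $x \in A$ and $V$ is
a finite subgroup of $\eta \cdot A$ containing $q(e_i)$ whenever $x_i \ne 0$. Every
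morphism of $D$ is an automorphism, and $\Aut(x,V) = V$. Set
\[  (x,V) \otimes (y,W) = (x+y, V+W), \]
tensor morphisms by adding them, and take $c(x,y) \in V + W$ as the symmetry.
Forgetting $V$ gives a strict symmetric monoidal functor $D \to C$. It is surjective
on objects, since each $x$ has finitely many nonzero coordinates. The automorphism
groups of $D$ lie in $\G$ by assumption, so Lemma \ref{lem:unravel} completes the
proof.
\end{proof}

\section{Commutative Monoidal Categories}
\label{sec:strict}

When the tensor product is strictly commutative we can say more, and the argument is
shorter. We can compute the $K$-groups by a formula, describe the whole homotopy
category, and treat higher categories with no extra work.

Fix $n \ge 1$. We identify a strict $n$-category with its iterated nerve. This is an
$n$-fold simplicial set $C$ such that:
\begin{itemize}
\item[(N1)] fixing all the indices but one always gives the nerve of a category;
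\item[(N2)] $C_{k_1,\dots,k_{i-1},0,\bullet,\dots,\bullet}$ is constant in the last
$n-i$ indices, for all $i$ and $k_1, \dots, k_{i-1}$.
\end{itemize}
The set $C_{(j)}$ of $j$-cells sits in multidegree $(1,\dots,1,0,\dots,0)$, with $j$
ones. The classifying space $|C|$ is the realization of the diagonal of $C$.

\begin{defn}
A \define{commutative monoidal $n$-category} is a commutative monoid in the category
of strict $n$-categories, that is, an $n$-fold simplicial commutative monoid obeying
(N1) and (N2). These and their homomorphisms form a category $\CMC_n$. We set
$K_j(C) = \pi_j(\Omega B|C|)$, and call a homomorphism a \define{stable equivalence}
if it induces isomorphisms on all these groups.
\end{defn}

Write $M^\gp$ for the group completion of a commutative monoid $M$, and apply this
notation degreewise to simplicial objects. Let $\Ch_{[0,n]}$ be the category of
chain complexes of abelian groups concentrated in degrees $0, \dots, n$.

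\begin{defn}
Let $\lambda \maps \CMC_n \to \Ch_{[0,n]}$ be the functor with
\[  \lambda_0(C) = C_{(0)}^\gp, \qquad
    \lambda_j(C) = C_{(j)}^\gp \big/ C_{(j-1)}^\gp \quad (1 \le j \le n) , \]
where $(j-1)$-cells are included as identity $j$-cells. The differential sends a
cell to its target minus its source.
\end{defn}

\begin{thm}
\label{thm:strict}
For commutative monoidal $n$-categories $C$ there are natural isomorphisms
\[  K_j(C) \cong H_j(\lambda C) . \]
The functor $\lambda$ induces an equivalence between the localization of $\CMC_n$ at
the stable equivalences and the full subcategory of the derived category of $\Z$
consisting of complexes with homology only in degrees $0, \dots, n$.
\end{thm}

\begin{proof}
We take the normalized chain complex of a simplicial abelian group to be its
quotient by the degenerate simplices. The example in the Introduction leads to the
following fact.

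\begin{lem}
\label{lem:degenerate}
If a simplicial commutative monoid $X$ is the nerve of a category, then the
normalized chain complex of $X^\gp$ vanishes above degree $1$.
\end{lem}

\begin{proof}
A $k$-simplex of $X$ is a string $(f_1, \dots, f_k)$ of composable morphisms, and
strings are added entrywise. Suppose $k \ge 2$, and let $b$ be the target of $f_1$.
By commutativity,
\[  (f_1, f_2, \dots, f_k) + (1_b, 1_b, \dots, 1_b)
   = (f_1, 1_b, \dots, 1_b) + (1_b, f_2, \dots, f_k) . \]
The last three strings are degenerate. So, $X_k^\gp$ is generated by degenerate
simplices.
\end{proof}

By the Dold--Kan theorem \cite[Sec.\ III.2]{GJ}, normalizing in each index gives an
equivalence between $n$-fold simplicial abelian groups and nonnegatively graded
$n$-fold chain complexes. Apply this to $C^\gp$. By (N1) and Lemma
\ref{lem:degenerate}, the result vanishes whenever some index exceeds $1$. By (N2)
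it vanishes whenever a zero index precedes a nonzero one. It is thus concentrated in
the multidegrees $(1,\dots,1,0,\dots,0)$. In such a multidegree with $j \ge 1$ ones,
the degenerate elements are generated by the identity $j$-cells. So, up to the signs
of the differentials, the total complex is $\lambda C$. The Eilenberg--Zilber
theorem \cite[Sec.\ IV.2]{GJ}, which identifies the homotopy groups of the diagonal
with the homology of the total complex, now gives
\[  \pi_j |C^\gp| \cong H_j(\lambda C) . \]

To relate this to $K$-theory we follow Quillen \cite{QuillenQ}. Any commutative
monoid $M$, seen as a one-object category, obeys (F1) and (F2), so
$BM \to B(M^\gp)$ is an equivalence by Lemma \ref{lem:fractions}. Applying this in
each degree of the diagonal of $C$, we see that $B|C| \to B|C^\gp|$ is an
equivalence. Since $|C^\gp|$ is a topological group,
\[  K_j(C) \cong \pi_j(\Omega B|C^\gp|) \cong \pi_j|C^\gp| \cong H_j(\lambda C) . \]
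In particular, $f$ is a stable equivalence if and only if $\lambda f$ is a
quasi-isomorphism.

Conversely, given $A \in \Ch_{[0,n]}$, place $A_j$ in the multidegree with $j$ ones
followed by zeros, and let $\Gamma A$ be the corresponding $n$-fold simplicial
abelian group. It obeys (N1), because the simplicial abelian group associated to a
complex $\partial \maps P_1 \to P_0$ is the nerve of the groupoid with a morphism
$x \to x + \partial p$ for each $x \in P_0$ and $p \in P_1$. It obeys (N2), because
in our chosen multidegrees no zero precedes a nonzero index. We thus have a functor
$\Gamma \maps \Ch_{[0,n]} \to \CMC_n$ with
\[  \lambda \Gamma A \cong A, \qquad \Gamma \lambda C \cong C^\gp . \]
By the universal property of group completion, $\lambda$ is left adjoint to
$\Gamma$, with unit $C \to C^\gp$.

The counit is an isomorphism, so $\Gamma$ sends quasi-isomorphisms to stable
equivalences. The unit is a stable equivalence, since $\lambda$ sends it to an
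isomorphism. Therefore $\lambda$ and $\Gamma$ induce inverse equivalences between
the localizations of $\CMC_n$ and $\Ch_{[0,n]}$. The usual truncation functors
identify the latter with the stated subcategory of the derived category.
\end{proof}

A connected topological monoid is its own group completion, so we obtain a
restriction on classifying spaces themselves.

\begin{cor}
If a commutative monoidal $n$-category has a connected classifying space, this space
has no homotopy above degree $n$.
\end{cor}

For example, $K(\Z,2)$ is a topological abelian group, but it is not homotopy
equivalent to the classifying space of any commutative monoidal category. Hence the
freeness hypothesis cannot be dropped from the theorem of Fiedorowicz, Stelzer and
Vogt \cite{FSV}.

The closest precedents for Thm.\ \ref{thm:strict} assume that everything is
invertible from the start. Deligne showed that Picard groupoids with
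$\beta_{x,x} = 1$ correspond to two-term complexes \cite{Deligne}, and Bourn showed
that strict $n$-categories internal to abelian groups correspond to complexes in
degrees $0,\dots,n$ \cite{Bourn}. Our functor $\Gamma$ is this correspondence.
Allowing noninvertible morphisms usually changes matters completely, since groupoids
model only $1$-types while categories model all spaces. Thm.\ \ref{thm:strict} says
that with a strictly commutative tensor product, it gives nothing new after group
completion.

\section{Petri Nets}
\label{sec:petri}

Petri nets supply commutative monoidal categories for which everything can be
computed. They also show that our vanishing results really do depend on group
completion.

Write $\N[S]$ and $\Z[S]$ for the free commutative monoid and free abelian group on
a set $S$. A \define{Petri net} $P$ consists of a set $S$ of places, a set $T$ of
transitions, and functions $s,t \maps T \to \N[S]$. It generates a commutative
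monoidal category $FP$ whose monoid of objects is $\N[S]$ \cite{MM}. We write the
tensor product as addition, and use two facts from Baez and Master
\cite[Secs.\ 2 and 6]{BM}:
\begin{itemize}
\item a homomorphism from $FP$ to a commutative monoidal category amounts to a
choice of an object for each place, together with a morphism having the appropriate
source and target for each transition;
\item every morphism of $FP$ is a composite of `firings' $\tau + 1_m$, where
$\tau \in T$ and $m \in \N[S]$.
\end{itemize}

\begin{prop}
For any Petri net $P$, the groups $K_0(FP)$ and $K_1(FP)$ are the cokernel and
kernel of the incidence matrix
\[  t - s \maps \Z[T] \to \Z[S] , \]
and all the higher $K$-groups vanish.
\end{prop}

\begin{proof}
Let $A \in \Ch_{[0,1]}$. Chain maps $\lambda FP \to A$ correspond to homomorphisms
$FP \to \Gamma A$. These correspond to pairs of functions $S \to A_0$ and
$T \to A_1$ whose linear extensions intertwine $t - s$ and $\partial$. By the Yoneda
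lemma, $\lambda FP$ is the displayed complex. Now apply Thm.\ \ref{thm:strict}.
\end{proof}

Thus $K_1(FP)$ is the group of integer `transition invariants' of the net. This
description works well with the gluing of open Petri nets \cite{BM}. Suppose $R$ is
obtained by gluing nets $P$ and $Q$ along maps from a set $Y$ to their sets of
places, with at least one of these maps injective. Then $\lambda FR$ is the cokernel
of an injection $\Z[Y] \to \lambda FP \oplus \lambda FQ$, where $\Z[Y]$ sits in
degree $0$. We obtain an exact sequence
\[  0 \to K_1(FP) \oplus K_1(FQ) \to K_1(FR) \to \Z[Y] \to
    K_0(FP) \oplus K_0(FQ) \to K_0(FR) \to 0 . \]

Before group completion, on the other hand, there is no bound on the complexity of
$|FP|$.

\begin{prop}
Every connected finite simplicial complex is homeomorphic to a component of $|FP|$
for some Petri net $P$ with finitely many places and transitions.
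\end{prop}

\begin{proof}
Let $V$ be the set of vertices. We take faces to be nonempty, and call any other
nonempty subset of $V$ a nonface. Our net has places $p_v$ and $q_v$ for each
vertex, a place $n_N$ for each nonface $N$, and one more place $r$. For each vertex
it has a transition
\[  \tau_v \maps \; p_v + \sum_{N \ni v} n_N \; \to \; q_v + r . \]
For any subset $\sigma \subseteq V$, define an element of $\Z[S]$ by
\[  m(\sigma) = \sum_{v \notin \sigma} p_v + \sum_{v \in \sigma} q_v
     + (|\sigma| - 1)\, r + \sum_N \big(|N \setminus \sigma| - 1\big)\, n_N . \]
This lies in $\N[S]$ if and only if $\sigma$ is a face. For $v \notin \sigma$ we
have
\[  m(\sigma \cup \{v\}) - m(\sigma) = t(\tau_v) - s(\tau_v) . \]
A firing of $\tau_v$ starting at $m(\sigma)$ requires $v \notin \sigma$, and so ends
at $m(\sigma \cup \{v\})$. A firing of $\tau_v$ ending at $m(\sigma)$ requires
$v \in \sigma$, and so starts at $m(\sigma \setminus \{v\})$. Hence the objects
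$m(\sigma)$, for faces $\sigma$, span a union of components of $FP$. Any morphism
$m(\sigma) \to m(\rho)$ has $\sigma \subseteq \rho$, and fires the transitions
indexed by $\rho \setminus \sigma$ once each, in some order.

No place occurs both in the source of a transition and in the target of one. It
follows that for faces $\sigma \subseteq \rho$,
\[  m(\sigma) \ge \sum_{v \in \rho \setminus \sigma} s(\tau_v) . \]
These transitions can therefore fire simultaneously. By the interchange law, firing
them in any order gives this same morphism. So there is exactly one morphism
$m(\sigma) \to m(\rho)$ when $\sigma \subseteq \rho$, and none otherwise. Our
objects thus span a copy of the poset of faces, whose nerve is the barycentric
subdivision of the given connected complex.
\end{proof}

\section{Conclusions}

We have determined which spectra come from symmetric monoidal categories with
restricted automorphism groups, and which chain complexes come from commutative
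monoidal $n$-categories. The corresponding question before group completion remains.
If a simplicial commutative monoid $X$ is weakly equivalent to the nerve of a
commutative monoidal category, then Thm.\ \ref{thm:strict} shows that every
submonoid of $X$ made of whole components has a $1$-type as its group completion. We
do not know whether this condition is sufficient.

It would also be interesting to understand other operads with nonfree symmetric
group actions. The equation in Lemma \ref{lem:degenerate} uses only commutativity of
the tensor product, but to draw conclusions from it we used associativity as well.
Can $K(\Z,2)$, with its addition, be modeled by a category with a strictly
commutative tensor product that is not required to be associative?

\appendix
\section{Classifying Spaces}
\label{appendix}

Here we state the results from homotopy theory used above. We freely use the facts
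that natural transformations give homotopies between maps of classifying spaces,
that filtered categories are contractible \cite[Sec.\ 1]{Quillen}, and that a
degreewise weak equivalence of bisimplicial sets induces a weak equivalence of
diagonals \cite[Sec.\ IV.1]{GJ}.

\begin{thm}[Quillen's Theorem A \cite{Quillen}]
\label{thm:A}
If $U \maps D \to C$ is a functor such that $c \downarrow U$ is contractible for
every object $c$ of $C$, then $|U|$ is a homotopy equivalence.
\end{thm}

\begin{thm}[Group completion theorem \cite{MS,QuillenQ}]
\label{thm:completion}
Let $M$ be the realization of a simplicial monoid, and suppose $M$ is homotopy
commutative. Then the canonical map $M \to \Omega BM$, which preserves
multiplication up to homotopy, induces an isomorphism
\[  H_*(M;\Z)[(\pi_0 M)^{-1}] \cong H_*(\Omega BM;\Z) . \]
\end{thm}

A connected space is \define{simple} if its fundamental group is abelian and acts
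trivially on the higher homotopy groups. Every component of a loop space is simple.

\begin{thm}[Whitehead theorem for simple spaces \cite{Dror}]
\label{thm:whitehead}
A map between simple spaces that induces an isomorphism on integral homology is a
weak equivalence.
\end{thm}

The last result is also well known; compare Dwyer and Kan \cite{DK}. We include the
short proof.

\begin{lem}
\label{lem:fractions}
Suppose a category $T$ obeys these conditions:
\begin{itemize}
\item[(F1)] for any $f \maps a \to b$ and $g \maps a \to c$ there are $u$ and $v$
with $u \circ f = v \circ g$;
\item[(F2)] whenever $g \circ f = h \circ f$ there is $t$ with
$t \circ g = t \circ h$.
\end{itemize}
Let $L \maps T \to T[T^{-1}]$ be the functor to the groupoid obtained by inverting
every morphism. Then $|L|$ is a homotopy equivalence. In particular, each component
of $|T|$ is a $K(\pi,1)$.
\end{lem}

\begin{proof}
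The conditions say that the class of all morphisms admits a calculus of left
fractions. By Gabriel and Zisman \cite[Sec.\ I.2]{GZ}, every morphism of $T[T^{-1}]$
then has the form $(Lt)^{-1} \circ Lf$, and parallel morphisms obey $Lg = Lh$ if and
only if $t \circ g = t \circ h$ for some $t$.

We claim that each category $x \downarrow L$ is filtered. It contains $(x,1_x)$.
Given objects $(a,\gamma)$ and $(b,\delta)$, write
$\delta \circ \gamma^{-1} = (Lt)^{-1} \circ Lf$. Then $f$ and $t$ map these two
objects to a common one. Given parallel morphisms
$g,h \maps (a,\gamma) \to (b,\delta)$, we have
$Lg = \delta \circ \gamma^{-1} = Lh$, so $t \circ g = t \circ h$ for some $t$. This
proves the claim, and Thm.\ \ref{thm:A} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} D.\ Aretz and L.\ Stehouwer, Super $K$-theory and group completion,
arXiv:2609.02407.

\bibitem{BM} J.\ C.\ Baez and J.\ Master, Open Petri nets,
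\emph{Math.\ Structures Comput.\ Sci.} \textbf{30} (2020), 314--341.

\bibitem{Bourn} D.\ Bourn, Another denormalization theorem for abelian chain
complexes, \emph{J.\ Pure Appl.\ Algebra} \textbf{66} (1990), 229--249.

\bibitem{Deligne} P.\ Deligne, La formule de dualit\'e globale, SGA 4, Expos\'e
XVIII, Sec.\ 1.4, Lecture Notes in Math.\ \textbf{305}, Springer, 1973.

\bibitem{Dror} E.\ Dror, A generalization of the Whitehead theorem, in
\emph{Symposium on Algebraic Topology}, Lecture Notes in Math.\ \textbf{249},
Springer, 1971, 13--22.

\bibitem{DK} W.\ G.\ Dwyer and D.\ M.\ Kan, Calculating simplicial localizations,
\emph{J.\ Pure Appl.\ Algebra} \textbf{18} (1980), 17--35.

\bibitem{FSV} Z.\ Fiedorowicz, M.\ Stelzer and R.\ M.\ Vogt, Rectification of weak
product algebras over an operad in Cat and Top and applications,
\emph{Algebr.\ Geom.\ Topol.} \textbf{16} (2016), 711--755.

\bibitem{GZ} P.\ Gabriel and M.\ Zisman, \emph{Calculus of Fractions and Homotopy
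Theory}, Springer, 1967.

\bibitem{GP} R.\ J.\ van Glabbeek and G.\ D.\ Plotkin, Configuration structures,
event structures and Petri nets, \emph{Theoret.\ Comput.\ Sci.} \textbf{410} (2009),
4111--4159.

\bibitem{GJ} P.\ G.\ Goerss and J.\ F.\ Jardine, \emph{Simplicial Homotopy Theory},
Birkh\"auser, 1999.

\bibitem{JO} N.\ Johnson and A.\ M.\ Osorno, Modeling stable one-types,
\emph{Theory Appl.\ Categ.} \textbf{26} (2012), 520--537.

\bibitem{Mandell} M.\ A.\ Mandell, An inverse $K$-theory functor,
\emph{Doc.\ Math.} \textbf{15} (2010), 765--791.

\bibitem{MS} D.\ McDuff and G.\ Segal, Homology fibrations and the
``group-completion'' theorem, \emph{Invent.\ Math.} \textbf{31} (1976), 279--284.

\bibitem{MM} J.\ Meseguer and U.\ Montanari, Petri nets are monoids,
\emph{Inform.\ and Comput.} \textbf{88} (1990), 105--155.

\bibitem{Quillen} D.\ Quillen, Higher algebraic $K$-theory I, in \emph{Algebraic
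$K$-Theory I}, Lecture Notes in Math.\ \textbf{341}, Springer, 1973, 85--147.

\bibitem{QuillenQ} D.\ Quillen, On the group completion of a simplicial monoid,
Appendix Q in E.\ M.\ Friedlander and B.\ Mazur, Filtrations on the homology of
algebraic varieties, \emph{Mem.\ Amer.\ Math.\ Soc.} \textbf{110} (1994), no.\ 529.

\bibitem{RW} O.\ Randal-Williams, `Group-completion', local coefficient systems and
perfection, \emph{Q.\ J.\ Math.} \textbf{64} (2013), 795--803.

\bibitem{Robalo} M.\ Robalo, $K$-theory and the bridge from motives to
noncommutative motives, \emph{Adv.\ Math.} \textbf{269} (2015), 399--550.

\bibitem{Segal68} G.\ Segal, Classifying spaces and spectral sequences,
\emph{Publ.\ Math.\ IH\'ES} \textbf{34} (1968), 105--112.

\bibitem{Segal74} G.\ Segal, Categories and cohomology theories,
\emph{Topology} \textbf{13} (1974), 293--312.

\bibitem{Thomason} R.\ W.\ Thomason, Symmetric monoidal categories model all
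connective spectra, \emph{Theory Appl.\ Categ.} \textbf{1} (1995), 78--118.

\bibitem{Voevodsky} V.\ Voevodsky, $\mathbf{A}^1$-homotopy theory,
\emph{Doc.\ Math.}, Extra Vol.\ ICM I (1998), 579--604.

\end{thebibliography}

\end{document}
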